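# The $SU(2)$ principal models with nonconstant metric that admit a Lax pair

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the equations for Lax pairs of generalized principal chiral models on $SU(2)$ when both the metric and the matrices $P,Q$ of the Lax pair are arbitrary functions on the group, with $Q$ invertible. A positive definite metric admits such a pair exactly when it is isometric to $M/\det M$, where $M=A+\mathrm{Ad}_g^TB\,\mathrm{Ad}_g$ and $A,B$ are positive diagonal matrices. These metrics depend on five essential parameters. The generic one has no Killing vector, and its spectral parameter lies on a curve of genus two. All their Lax pairs are given explicitly. The local problem is solved for every three-dimensional target of any signature.

## 1 Formulation of the models

We identify $su(2)$ with $\mathbf R^3$ so that the Lie bracket is the vector product, and write $\hat u$ for the matrix of $v\mapsto u\times v$. For $g\in SU(2)$ put
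$$j=g^{-1}dg,\qquad O=\mathrm{Ad}_g\in SO(3),\qquad\text{so that}\quad dO=O\hat j .\tag{1}$$
A generalized principal chiral model has the action
$$I[g]=\int d^2x\; j_+\cdot L(g)\,j_-,\qquad j_\pm=g^{-1}\partial_\pm g,\quad \partial_\pm=\partial_0\pm\partial_1 ,$$
where $L(g)$ is a smooth, real, symmetric, invertible matrix. It is a metric on the group, written in the left-invariant frame. With $\nabla$ its Levi-Civita connection, the field equations are
$$\nabla_+\partial_-g=0 .\tag{2}$$
They do not change under $L\to-L$, so we assume $\det L>0$.

The Lax pair for the Killing metric is due to Zakharov and Mikhailov [1]. Constant anisotropic metrics were introduced by Cherednik [2], and Sochen [3] proposed a general ansatz with two matrices $P,Q$. Hlavatý [4] solved the resulting equations for every constant metric on $SU(2)$ and asked for nonconstant ones. Working with constant $P,Q$, he derived necessary conditions and excluded block-diagonal $P$. He later found an example on a solvable group [5].

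On $SU(2)$ the known nonconstant example is the $U(1)\times U(1)$ invariant metric of Fateev [6]. Its Lax pair was found by Lukyanov [7], and it is a case of Klimčík's bi-Yang–Baxter model [8, 9]. Equations for the Lax pairs of general sigma models were studied by Mohammedi [10]. Costello and Yamazaki [11] and Derryberry [12] constructed models on moduli spaces of bundles over curves of any genus, with couplings defined through a Szegő kernel. These works provide examples. To our knowledge, none of them determines which metrics have a Lax pair.

We shall show that the answer is the following family. For a real symmetric $6\times6$ matrix $\Omega$ put
$$\Omega=\begin{pmatrix}A&C\\ C^T&B\end{pmatrix},\qquad J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad \Pi(t)=-\det(\Omega+tJ),$$
$$M=A+CO+O^TC^T+O^TBO,\qquad \Delta=\det M,\qquad L_\Omega=\frac{M}{\Delta}.\tag{3}$$
Thus $j\cdot Mj$ is the value of the quadratic form $\Omega$ on $(j,Oj)$. In classical language, $M$ is the Monge form of a quadratic line complex and $\Delta=0$ is its Kummer surface (see [13]).

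The form (3) was suggested by the Hitchin Hamiltonians in genus two [14, 15], since the particle limits of integrable sigma models are related to Hitchin systems (see [16]). We expect the generic metric (3) to be a real form of the genus two model of [11, 12]. We neither prove nor use this identification.

## 2 The Lax pairs

In light-cone form, the ansatz of [3, 4] is
$$\big[\,\partial_++(P+Q)j_+\,,\ \partial_-+(P-Q)j_-\,\big]=0 .\tag{4}$$
As in [4], $Q$ is invertible. We allow $P$ and $Q$ to be arbitrary smooth complex $3\times3$ matrix functions of $g$. We call (4) a *Lax pair* if its left-hand side, as a function of the field and its derivatives, vanishes exactly when (2) holds. No spectral parameter is assumed.

Only the $\mathbf C^3$-valued one-forms $p=Pj$ and $q=Qj$ enter (4), so the definition makes sense for any three-dimensional target.

**Theorem 1.** *Let $X$ be a connected, simply connected three-manifold with a metric $L$ of any signature, $\det L>0$. The following are equivalent.*

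1. *The model has a Lax pair.*
2. *There is a real symmetric tensor $n$ such that, for all tangent vectors $\xi$,*
$$\nabla_\xi n=\tfrac12\,[\mathrm{Ric},\hat\xi\,],\tag{5}$$
*where the hat refers to the vector product of $L$.*
3. *$L=f^*L_\Omega$ for some $\Omega$ and some local diffeomorphism $f:X\to\{\Delta>0\}\subset SU(2)$.*

*In that case the model has a Lax pair with a nonremovable spectral parameter on the curve $y^2=\Pi(t)$.*

**Theorem 2.** *A positive definite metric on $SU(2)$ has a Lax pair if and only if it is isometric to*
$$L(g)=\frac{A+O^TBO}{\det(A+O^TBO)},\qquad A=\mathrm{diag}(A_i)>0,\quad B=\mathrm{diag}(B_i)>0 .\tag{6}$$
*For these metrics $\Pi(t)=\prod_{i=1}^3(t+A_i)(t-B_i)$, and the following hold.*

*(a) The Lax pairs, up to gauge transformations $SU(2)\to SO(3,\mathbf C)$, correspond bijectively to the solutions of $y^2=\Pi(t)$ with $y\ne0$.*

*(b) Two metrics (6) are isometric if and only if the roots of $\Pi$, counted with multiplicity, agree up to a map $t\mapsto\pm t+c$.*

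*(c) The algebra of Killing vectors is $\bigoplus_r so(k_r)$, where $k_r$ are the multiplicities of the distinct roots.*

This section proves necessity. The Lax pairs and the statements (a)–(c) are derived in Section 3.

Since $q$ is invertible, it defines a connection $D$ and a nondegenerate symmetric form $K$ on the complexified tangent bundle:
$$q(D_\xi\eta)=\xi(q\eta)+p\xi\times q\eta,\qquad K(\xi,\eta)=q\xi\cdot q\eta .$$
Write $D_\xi\eta=\nabla_\xi\eta+T(\xi,\eta)$, and let $F(\xi,\eta)=dp(\xi,\eta)+p\xi\times p\eta$ be the curvature of $p$. For $\xi=\partial_+g$ and $\eta=\partial_-g$, the left-hand side of (4) equals
$$F(\xi,\eta)-q\xi\times q\eta-q\big(T(\xi,\eta)+T(\eta,\xi)\big)-2q(\nabla_+\partial_-g).$$
The vectors $\xi,\eta$ are arbitrary. Separating the skew and symmetric parts, we find that (4) is a Lax pair if and only if
$$F(\xi,\eta)=q\xi\times q\eta,\tag{7}$$
$$T(\xi,\eta)=-T(\eta,\xi).\tag{8}$$
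Condition (8) says that $D$ and $\nabla$ have the same parametrized geodesics. For constant $P,Q$ these are the two conditions studied in [4].

Throughout, $w=\xi\times\eta$, and $N^\#$ is the adjugate of a matrix $N$. For symmetric $N$ we shall use
$$\widehat{Nw}=(\mathrm{tr}N)\hat w-N\hat w-\hat wN=\hat\xi N\hat\eta-\hat\eta N\hat\xi ,\tag{9}$$
$$N\hat\xi N=\widehat{N^\#\xi},\qquad N\xi\times N\eta=N^\#w,\qquad \widehat{N\xi}\,\hat\eta-\widehat{N\eta}\,\hat\xi=\hat wN .\tag{10}$$
These identities are polynomial and covariant under rotations. It therefore suffices to check them for diagonal $N$ on basis vectors, which is immediate.

### 2.1 Reduction of (7) and (8) to a linear equation

In this subsection, and in the curvature calculation of the next, the dot, cross, hat and transpose refer to $L$ and an orientation of $X$. Since $\det L>0$, the vector product is real and obeys the usual rules. To see this, use an oriented orthonormal frame, complex if $L$ is indefinite. Symmetric forms are identified with self-adjoint operators.

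By (8), $T(\xi,\eta)=n(\xi\times\eta)$ for some complex operator $n$, that is,
$$D_\xi=\nabla_\xi+n\hat\xi .\tag{11}$$
The covariant exterior derivative of $q$ with respect to $p$ is $2qT$. Hence the Bianchi identity for (7) reads $\sum_i q(ne_i)\times qe_i=0$ in an orthonormal frame. As $q$ is invertible, $\sum_i ne_i\wedge e_i=0$, so $n$ is symmetric.

Put $S=\frac12\mathrm{Ric}$. In three dimensions the curvature of $\nabla$ is $R(\xi,\eta)=\widehat{Ew}$, where $E=2S-\mathrm{tr}S$ is the Einstein tensor. Thus
$$R(\xi,\eta)=2\widehat{Sw}-(\mathrm{tr}S)\hat w .\tag{12}$$
By (7), the curvature of $D$ is
$$R^D(\xi,\eta)\zeta=K(\xi,\zeta)\eta-K(\eta,\zeta)\xi=\hat wK\zeta .$$
We compute it a second time from (11). By (10), $[n\hat\xi,n\hat\eta]=\hat w\,n^\#$, and therefore
$$R(\xi,\eta)+(\nabla_\xi n)\hat\eta-(\nabla_\eta n)\hat\xi=\hat w\,(K-n^\#).\tag{13}$$

Define symmetric operators $Z_\xi$ and $V$ by
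$$\nabla_\xi n=[S,\hat\xi]+Z_\xi,\qquad K=n^\#-S+V .$$
From (9),
$$[S,\hat\xi]\hat\eta-[S,\hat\eta]\hat\xi=S\hat w-\widehat{Sw},\tag{14}$$
and the sum of (12) and (14) is $-\hat wS$. So (13), applied to a vector $\zeta$, becomes
$$Z_\xi(\eta\times\zeta)-Z_\eta(\xi\times\zeta)=(\xi\times\eta)\times V\zeta .$$
The trace over $\xi$ gives $z\cdot(\eta\times\zeta)=-2\,\eta\cdot V\zeta$, where $z=\sum_i Z_{e_i}e_i$. One side is skew in $\eta,\zeta$ and the other is symmetric, so $V=0$. Then $Z_\xi(\eta\times\zeta)$ is symmetric in $\xi,\eta$ and skew in $\eta,\zeta$, so it vanishes. We have obtained
$$\nabla_\xi n=[S,\hat\xi],\qquad K=n^\#-S .\tag{15}$$
The first equation is (5). Its right-hand side is real, so $\mathrm{Re}\,n$ also solves it. This proves $1\Rightarrow2$ in Theorem 1.

### 2.2 The form of the metric

Let $n$ be a real solution of (5). Its trace is constant, and after subtracting a constant we may assume $\mathrm{tr}\,n=0$. Introduce the torsion-free connection
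$$\nabla'_\xi\eta=\nabla_\xi\eta+\Sigma_\xi\eta,\qquad \Sigma_\xi\eta=\tfrac12(\xi\times n\eta+\eta\times n\xi).\tag{16}$$
By (9), $\Sigma_\xi=\hat\xi n+\frac12n\hat\xi$. This is traceless, so $\nabla'$ preserves the volume form of $L$. Also $\xi\cdot\Sigma_\xi\xi=0$, so $L(\dot\gamma,\dot\gamma)$ is constant along each geodesic $\gamma$ of $\nabla'$.

The main point is that $\nabla'$ is projectively flat. Let $H$ denote the expression (14). By (5),
$$(\nabla_\xi\Sigma)_\eta-(\nabla_\eta\Sigma)_\xi=\tfrac12H-H^T=\hat wS+\tfrac12S\hat w-\tfrac32\widehat{Sw}.$$
Adding (12) and using (9), we get $\frac12\hat w(S-\mathrm{tr}S)$.

It remains to compute $[\Sigma_\xi,\Sigma_\eta]$. For $n=\mathrm{diag}(n_1,n_2,n_3)$ we have $\Sigma_{e_i}e_i=0$ and $\Sigma_{e_1}e_2=\sigma_3e_3$ with $\sigma_3=\frac12(n_2-n_1)$, and cyclically. Hence
$$[\Sigma_{e_1},\Sigma_{e_2}]=\hat e_3\,\mathrm{diag}(\sigma_2\sigma_3,\sigma_3\sigma_1,\sigma_1\sigma_2)=-\tfrac14\hat e_3(2n^2+n^\#).$$
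As with (9), the identity $[\Sigma_\xi,\Sigma_\eta]=-\frac14\hat w(2n^2+n^\#)$ follows for every traceless symmetric $n$. The curvature of $\nabla'$ is therefore
$$R'(\xi,\eta)\zeta=Y(\xi,\zeta)\eta-Y(\eta,\zeta)\xi,\qquad Y=\tfrac12(S-\mathrm{tr}S)-\tfrac12n^2-\tfrac14n^\#,\tag{17}$$
with $Y$ symmetric. The second Bianchi identity, evaluated on three independent vectors, gives $(\nabla'_\xi Y)(\eta,\zeta)=(\nabla'_\eta Y)(\xi,\zeta)$.

We now use the standard centroaffine realization of such a connection [17]. By (17) and the last identity, the connection
$$\mathbf D_\xi(\eta,s)=\big(\nabla'_\xi\eta+s\xi,\ \xi s+Y(\xi,\eta)\big)$$
on $TX\oplus\mathbf R$ is flat. It also preserves the volume form. Since $X$ is simply connected, parallel transport identifies all fibres with $\mathbf R^4$. The section $(0,1)$ becomes a map $\Phi:X\to\mathbf R^4$ satisfying
$$\nabla'd\Phi=Y\,\Phi,\qquad \det(\Phi,\xi\Phi,\eta\Phi,\zeta\Phi)=\mathrm{vol}_L(\xi,\eta,\zeta).\tag{18}$$
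In particular, $\Phi\wedge\dot\Phi$ is constant along each geodesic of $\nabla'$.

Locally, in a suitable basis of $\mathbf R^4$, we have $\Phi=\rho\,(1,x)$, and $x=(x^1,x^2,x^3)$ are coordinates by (18). Since $\Phi\wedge\dot\Phi=\rho^2(1,x)\wedge(0,\dot x)$, the vector $v=\rho^2\dot x$ is constant along a geodesic. So is $\rho^{-4}L(v,v)=L(\dot x,\dot x)$. Hence $\rho^{-4}L$ is a Killing tensor of the flat space with coordinates $x$.

On a connected open subset of flat space, every Killing tensor of rank two is a quadratic form with constant coefficients in $dx^i$ and $x^idx^k-x^kdx^i$ [18]. Consequently
$$L=\Omega(\Phi\wedge d\Phi)\tag{19}$$
locally, for a constant quadratic form $\Omega$ on $\Lambda^2\mathbf R^4$.

Regard $\mathbf R^4$ as the quaternions, $SU(2)$ as the unit sphere and $su(2)$ as the imaginary quaternions. Identify $\Lambda^2\mathbf R^4$ with $\mathbf R^3\oplus\mathbf R^3$ by
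$$x\wedge x'\mapsto\big(\mathrm{Im}(\bar xx'),\ \mathrm{Im}(x'\bar x)\big).$$
Then $g\wedge dg=(j,Oj)$, and the decomposable bivectors form the null cone of $J$. The values of $\Phi\wedge d\Phi$ over an open set contain an open part of this cone. So (19) determines $\Omega$ up to a multiple of $J$. With the normalization $\mathrm{tr}(J\Omega)=0$ the local forms agree on overlaps, and (19) holds on all of $X$.

Write $\Phi=rf$ with $r>0$ and $f\in SU(2)$. We may take the volume form of $\mathbf R^4$ in (18) to be the one that induces $j^1\wedge j^2\wedge j^3$ on $SU(2)$. Then
$$\mathrm{vol}_L=r^4f^*(j^1\wedge j^2\wedge j^3).$$
Thus $f$ is a local diffeomorphism, and $\det L=r^8$ in the coframe $f^*j$. In the same coframe (19) says $L=r^4M$, so $\det L=r^{12}\Delta$. Comparing the two expressions,
$$r^4\Delta=1,\qquad L=f^*(M/\Delta).\tag{20}$$
This proves $2\Rightarrow3$.

### 2.3 Positive metrics on the whole group

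Let $X=SU(2)$ and $L>0$. By compactness $f$ is a covering, hence a diffeomorphism. So $M(g)>0$ for every $g$.

Each nonzero null vector of $J$ has the form $(u,Ou)$, and therefore $\Omega$ is positive on all of them. Finsler's lemma [19] states that in this situation $\Omega+cJ$ is positive definite for some real $c$. Adding $cJ$ does not affect (19), so we assume $\Omega>0$.

There is then a basis in which $J$ keeps its form and $\Omega$ is diagonal. After changing the signs of basis vectors, the change of basis lies in the identity component of $SO(3,3)$. This component is the image of $SL(4,\mathbf R)$ acting on bivectors. Composing $\Phi$ with an element of $SL(4,\mathbf R)$ preserves (18). Hence (20) holds with a positive diagonal $\Omega$, and $L$ is isometric to a metric (6).

## 3 Solutions for nonconstant metric

We return to the left-invariant frame and the standard products of $\mathbf R^3$. Let $L=L_\Omega$ for an arbitrary $\Omega$, on a connected open set where $\Delta>0$.

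### 3.1 The matrices $P$ and $Q$

For $t\in\mathbf C$ define
$$a=A+t,\qquad m=a+O^TC^T,\qquad U=M^{-1}m,\qquad W=a-m^TM^{-1}m,\qquad\theta=\frac{M}{\sqrt\Delta}.$$
The value of $\Omega+tJ$ on $(u+u',Ou)$ is $u\cdot Mu+2u\cdot mu'+u'\cdot au'$. Taking determinants,
$$\Delta\det W=-\Pi(t).\tag{21}$$

Let $\Pi(t)\neq0$, and choose a smooth complex matrix $h(g)$ with $h^Th=-W$. For real $t$ one can take the square root of the real symmetric matrix $-W$, with the cut along the negative imaginary axis. The admissible $t$ form a connected set, so by homotopy invariance of bundles a global $h$ exists for all of them.

We shall prove that
$$\boxed{\ \hat p=h\,\hat j\,Uh^{-1}-dh\,h^{-1},\qquad q=h\theta j\ }\tag{22}$$
is a Lax pair.

From (1) and (3),
$$dM=(M-m)\hat j-\hat j(M-m^T),\qquad dm=-\hat j(m-a).\tag{23}$$
Substituting into $dU=M^{-1}(dm-dM\,U)$ and $dW=-dm^TU-m^TdU$, we obtain
$$dU=-\hat jU+U\hat jU+M^{-1}\hat jW,\qquad dW=W\hat jU-U^T\hat jW .\tag{24}$$
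The second formula says that the connection $d+\hat jU$ preserves $W$. Hence the matrix $\hat p$ in (22) is skew, and $p$ is well defined.

*Condition (7).* Left-invariant fields $\xi,\eta$ have commutator $w$. On them the curvature of $d+\hat jU$ is
$$\hat\eta\,dU(\xi)-\hat\xi\,dU(\eta)-\hat wU+[\hat\xi U,\hat\eta U].$$
By (24), the terms linear and quadratic in $U$ cancel. By (9) and (10), what remains is
$$-(\hat\xi M^{-1}\hat\eta-\hat\eta M^{-1}\hat\xi)W=-\widehat{M^{-1}w}\;W=-\widehat{\theta\xi\times\theta\eta}\;W .$$
Conjugating by $h$ and using $\widehat{u\times v}=vu^T-uv^T$, we get
$$\hat F(\xi,\eta)=h\,\widehat{\theta\xi\times\theta\eta}\;h^T=\widehat{q\xi\times q\eta},$$
which is (7).

*Condition (8).* Define the vector $\nu$ by $d\log\Delta=\nu\cdot j$. By (23), $\nu\cdot j=-\mathrm{tr}\big((U-U^T)\hat j\big)$. Since $\mathrm{tr}(\hat u\hat v)=-2u\cdot v$, this gives
$$U-U^T=\tfrac12\hat\nu,\qquad\text{that is,}\qquad UM=m^T+\tfrac12\hat\nu M .\tag{25}$$
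For (22), the connection $D$ is $\theta^{-1}(d+\hat jU)\theta$. With $v=g^{-1}\dot g$, its geodesic equation is
$$\frac{d}{ds}(Mv)-\tfrac12(\nu\cdot v)Mv+v\times UMv=0 .$$
By (25), this is the same as
$$\frac{d}{ds}(Mv)-(\nu\cdot v)Mv+v\times m^Tv+\tfrac12(v\cdot Mv)\,\nu=0 .\tag{26}$$

The geodesics of $L$ have the Lagrangian $v\cdot Mv/(2\Delta)$. Under $\delta g=g\varepsilon$ we have $\delta v=\dot\varepsilon+v\times\varepsilon$, and (23) gives the variation
$$\Delta^{-1}\Big(Mv\cdot\dot\varepsilon-\varepsilon\cdot(v\times m^Tv)-\tfrac12(\nu\cdot\varepsilon)\,v\cdot Mv\Big).$$
The Euler–Lagrange equation is again (26). Hence (8) holds.

This proves $3\Rightarrow1$ in Theorem 1. For the metrics (6), $M>0$ on the whole group, so the first assertion of Theorem 2 is also proved.

### 3.2 The spectral parameter

By (21), the constant $y=-\sqrt\Delta\,\det h$ satisfies $y^2=\Pi(t)$. We have $h^{-1}\widehat{hu}\,h=-(\det h)W^{-1}\hat u$. Conjugation by $h$ therefore brings the Lax operators, in the adjoint representation, to a form that is rational on the curve:
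$$\boxed{\ \partial_\pm+\hat j_\pm U\pm y\,W^{-1}\widehat{Lj_\pm},\qquad y^2=\Pi(t).\ }\tag{27}$$
For the metrics (6),
$$U=(A+O^TBO)^{-1}(A+t),\qquad W^{-1}=(A+t)^{-1}+O^T(B-t)^{-1}O .$$
In this case $-W$ is positive for large real $t$. By (21) it stays positive for all $t>\max B_i$, and there $P$ and $Q$ can be taken real.

For any $\Omega$, the form $K$ of the pair (22) is
$$K_t=-\theta W\theta=t^2L+(\text{lower powers of }t),\qquad \det(L^{-1}K_t)=\Pi(t).\tag{28}$$
Consider a solution that depends only on time, that is, a geodesic, with $v\cdot Lv\ne0$. Its spatial Lax operator is $\partial_1+Qv$. The monodromy over a period $\ell$ has trace
$$1+2\cos\big(\ell\sqrt{K_t(v,v)}\big)$$
in the adjoint representation. By (28) this depends on $t$. So no gauge transformation, even one involving derivatives of the field, removes the parameter. This completes the proof of Theorem 1.

### 3.3 Parameters and symmetries

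Let $L$ be a metric (6). Two solutions of (5) differ by a parallel symmetric tensor. A real parallel symmetric tensor that is not scalar has a simple eigenvalue. On the simply connected $SU(2)$ it would yield a nonzero parallel one-form. That form would be exact and nowhere zero, which compactness forbids. Hence $n$ is unique up to an additive constant.

*Proof of (a).* The coefficient of $t$ in $D=\theta^{-1}(d+\hat jU)\theta$ is $M^{-1}\hat j$. Moreover, $M^{-1}(\xi\times\eta)$ is the vector product of the metric $L$. So the pairs (22) have $n=n_0+t$ for a fixed solution $n_0$ of (5). By (15) and (28),
$$\det\big((n_0+t)^\#-S\big)=\Pi(t),\tag{29}$$
where the tensors are regarded as operators. Both sides are polynomials, so (29) holds for all $t$.

An arbitrary Lax pair has $n=n_0+t$ for some $t$. Its form $K$ is nondegenerate, so $\Pi(t)\ne0$. By (11) and (15), it has the same $D$ and $K$ as (22). Now $K$ determines $q$ up to a function with values in $O(3,\mathbf C)=\pm SO(3,\mathbf C)$, and $q$ and $D$ determine $p$. So the pair is gauge equivalent to (22) with $h$ or $-h$. Finally, $D$ and $\det Q=-y/\Delta$ are gauge invariant, and they determine $t$ and $y$.

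*Proof of (b).* Reversing the orientation replaces $n$ by $-n$. By (29), the metric therefore determines $\Pi$ up to $t\mapsto\pm t+c$.

Conversely, the three smallest roots are the $-A_i$ and the three largest are the $B_i$. The shift $(A,B)\to(A-c,B+c)$ leaves (6) unchanged. The map $g\mapsto g^{-1}$ exchanges $A$ and $B$. Right and left translations realize all permutations of the $A_i$ and of the $B_i$. This proves (b), and shows that five parameters are essential.

*Proof of (c).* Apply Sections 2.2 and 2.3 to $L$. They give a map $\Phi$ and a positive diagonal $\Omega$. By (b), the roots belonging to this $\Omega$ have the same multiplicities as the original ones.

An orientation-preserving isometry preserves the traceless solution $n$, and hence $\nabla'$ and $\mathbf D$. It therefore acts on $\Phi$ by an element of $SL(4,\mathbf R)$. By (19), this element preserves $\Omega$ up to a multiple of $J$. The multiple vanishes because $\mathrm{tr}(J\Omega)$ is invariant.

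Conversely, let $G\in SL(4,\mathbf R)$ preserve $\Omega$. Then $G\Phi$ satisfies (18) and (19) as well. By (20), both $\Phi$ and $G\Phi$ are diffeomorphisms onto the hypersurface $r^4\Delta=1$. By (19), $\Phi^{-1}G\Phi$ is an isometry.

The Killing algebra is thus the commutant of $J\Omega$ in $so(3,3)$. The form $J$ is definite on each eigenspace of $J\Omega$, so the commutant is $\bigoplus_r so(k_r)$. This completes the proof of Theorem 2.

The previously known metrics are the following degenerate cases.

- **Constant metrics** have a triple root. For $B=C=0$ we have $L=A/\det A$. With $\mu=t/\det A$, formula (28) gives $K_{11}=\mu(\mu+L_1)/(L_2L_3)$, and cyclically. These are the squares of the entries of the matrix $Q$ found in [4].
- **Fateev's metrics** have two double roots. Up to scale, they are the symmetric parts of $(1-\hat u)^{-1}$ with $u=\alpha e_3+\beta O^Te_3$ [9]. This symmetric part is $(1+uu^T)/(1+u\cdot u)$, which is (3) with $M=1+uu^T$.

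If exactly one root is double and the others are simple, the metric has a single Killing vector. These metrics depend on four parameters. If all six roots are distinct, the isometry group is finite and the curve $y^2=\Pi(t)$ has genus two. In both cases no change of field variables turns the metric into a constant one or into Fateev's.

### 3.4 Constant matrices $P$ and $Q$

We finally settle the case left open in [4]: *if a metric of any signature on $SU(2)$ has a Lax pair with constant $P,Q$, then the metric is constant.*

For constant $P,Q$ the connection $D$ is left-invariant. By (8), so is its torsion-free part $\nabla$. In the left-invariant frame, the holonomy algebra $\mathfrak h\subset so(L(g))$ is therefore independent of $g$.

If $\mathfrak h=0$, there is a nonzero parallel one-form, which is impossible as in Section 3.3.

Suppose $\dim\mathfrak h$ is $1$ or $2$. Commuting elements of $so(L)$ are proportional, so $\mathfrak h$ or $[\mathfrak h,\mathfrak h]$, respectively, is spanned by one operator. This operator has rank two. Its image is a left-invariant plane field that is parallel, hence involutive. But $su(2)$ has no two-dimensional subalgebra.

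Hence $\mathfrak h=so(L(g))$, and every parallel symmetric form is a constant multiple of $L$. Left translations then multiply $L$ by a continuous character of $SU(2)$. Such a character is trivial, so $L$ is constant.

## 4 Conclusions

For a three-dimensional target, the nonlinear conditions for a Lax pair (4) reduce to the single linear equation (5). The metrics for which it is solvable are locally the metrics (3). One Lax pair without a parameter already forces the whole family (27).

On $SU(2)$, the positive definite solutions form the five-parameter family (6). It contains the constant metrics and Fateev's metrics as degenerate cases, and its generic member has no continuous symmetry. A nonconstant metric always requires $P$ or $Q$ to depend on the field, which explains why none was found in [4].

The classification concerns models without an antisymmetric coupling and Lax pairs of the form (4) with invertible $Q$, as in [4]. We have not treated degenerate $Q$, larger Lax algebras, or the Poisson brackets of the conserved charges.
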